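\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\To}{\rightrightarrows}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gra}{\operatorname{gra}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\thalb}{\tfrac12}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\rm\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
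\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily Autoconjugate representers in Banach spaces:\\
the exact range of the coincidence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A maximal monotone operator can be encoded by a convex function that equals
its own conjugate. Bauschke, Wang and Yao proved that three constructions of
such a function agree for continuous linear monotone operators on reflexive
spaces. We determine all maximal monotone operators, on all Banach spaces,
for which the three constructions yield one and the same autoconjugate
function.

The key object is twice the Fitzpatrick function minus the pairing. It is
autoconjugate if and only if the graph of the operator is affine. For a
linear relation on a reflexive space, it always equals the Bauschke--Wang
representer; it equals the Penot--Z\u{a}linescu function exactly when the
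quadratic form of the adjoint is bounded, and the closure of that function
exactly when the form is closable. This answers a question of Bauschke, Wang
and Yao in the negative. Finally, the same object leads to an explicit
autoconjugate representer for every maximal monotone operator on every
Banach space, with no qualification condition.
\end{abstract}

\section{Introduction}

Our standing assumption is that
\begin{equation*}
\text{$X$ is a real Banach space, not necessarily reflexive, with dual $X^*$
and pairing $\scal{\cdot}{\cdot}$.}
\end{equation*}
We give $Z=X\times X^*$ the norm $\|(x,x^*)\|=(\|x\|^2+\|x^*\|^2)^{1/2}$.
For $z=(x,x^*)$ and $w=(y,y^*)$ in $Z$, put
\begin{equation*}
c(z)=\scal{x}{x^*}\quad\text{and}\quad [z,w]=\scal{x}{y^*}+\scal{y}{x^*},
\end{equation*}
so that $c(z+w)=c(z)+[z,w]+c(w)$. An operator $A\colon X\To X^*$ is
\emph{monotone} if $c(a-b)\geq0$ for all $a,b$ in its graph $\gra A$, and
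\emph{maximal monotone} if, in addition, no monotone operator has a strictly
larger graph. It is a \emph{linear relation} if $\gra A$ is a linear
subspace, and \emph{affine} if $\gra A$ is an affine subspace.

For a proper function $H\colon Z\to\RX$, set
\begin{equation*}
H^@\colon z\mapsto\sup_{w\in Z}\big([z,w]-H(w)\big).
\end{equation*}
This is the transposed Fenchel conjugate $H^{*\intercal}$, restricted to $Z$.
One calls $H$ \emph{autoconjugate} if $H^@=H$, and a \emph{representer} for
$A$ if $\gra A=\menge{z\in Z}{H(z)=c(z)}$.

\begin{definition}
The \emph{Fitzpatrick function} of $A\colon X\To X^*$ is
$F_A=(c+\iota_{\gra A})^@$. We also write
\begin{equation}\label{e:d}
d_A=F_A-c\colon z\mapsto\sup_{a\in\gra A}-c(z-a).
\end{equation}
\end{definition}

\begin{fact}[Fitzpatrick]\label{f:Fitz}{\rm (See \cite{Fit}.)}
If $A$ is maximal monotone, then $F_A$ is proper, lower semicontinuous and
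convex, $d_A\geq0$, and $d_A$ vanishes precisely on $\gra A$.
\end{fact}

Every maximal monotone operator has an autoconjugate representer, by
nonconstructive arguments of Svaiter \cite{Sv} and Penot \cite{Pen}. Penot
and Z\u{a}linescu \cite{PZ} and Bauschke and Wang \cite{BaW} proposed,
respectively, the formulas
\begin{align}
\cA_A(z)&=\inf_{u\in\{0\}\times X^*}\thalb F_A(z+u)+\thalb F_A^@(z-u),
\label{e:A}\\
\cB_A(z)&=\inf_{u\in Z}\thalb F_A(z+u)+\thalb F_A^@(z-u)+\thalb\|u\|^2.
\label{e:B}
\end{align}

\begin{fact}\label{f:AB}{\rm (See \cite{BaW,PZ}.)}
Let $X$ be reflexive and let $A$ be maximal monotone. Then $\cB_A$ is an
autoconjugate representer for $A$. So is $\cA_A$ if $\dom A$ has a closed
affine hull.
\end{fact}

The result we improve compares these functions with a third one, which comes
from the work of Ghoussoub \cite{Gh}.

\begin{fact}[Bauschke--Wang--Yao]\label{f:BWY}
{\rm (See \cite[Theorem~3.1]{BWY1}.)}
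Let $X$ be reflexive, let $A\colon X\to X^*$ be continuous, linear and
monotone, and put $q_A(x)=\thalb\scal{x}{Ax}$. Then $\cA_A$, $\cB_A$ and
Ghoussoub's representer are all equal to
\begin{equation}\label{e:Gh}
(x,x^*)\mapsto\scal{x}{x^*}+q_A^*(x^*-Ax).
\end{equation}
\end{fact}

For a continuous linear monotone $A$ on any Banach space, the substitution
$a=(x+v,Ax+Av)$ in \eqref{e:d} gives
\begin{equation}\label{e:dcont}
d_A(x,x^*)=\sup_{v\in X}\big(\scal{v}{x^*-Ax}-2q_A(v)\big)
=\thalb q_A^*(x^*-Ax).
\end{equation}
Thus \eqref{e:Gh} is the function $2F_A-c$, which makes sense for every
operator.

\begin{definition}
For a maximal monotone operator $A$, set $\cC_A=2F_A-c=c+2d_A$.
\end{definition}

Some limits of Fact~\ref{f:BWY} are known from examples. The functions
$\cA_A$ and $\cB_A$ differ for $A=\partial(-\ln)$ and for a certain
discontinuous symmetric operator \cite[Theorem~5.1 and Example~6.5]{BWY1}.
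For inverses of continuous injective symmetric monotone operators one still
has $\cA_A^{**}=\cB_A$ \cite[Theorem~6.4]{BWY1}, and
\cite[Remark~6.6(ii)]{BWY1} asks whether $\cA_A^{**}$ is always
autoconjugate. Arag\'on Artacho, Borwein, Mart\'in-M\'arquez and Yao
\cite[Example~4.12]{ABMY} showed that $\cB_A$ need not be autoconjugate when
$X$ is not reflexive. Fitzpatrick functions of linear relations are studied
in \cite{BWY2,BWY3,VZ}.

What, then, is the true range of Fact~\ref{f:BWY}? We answer this with no
assumption beyond maximal monotonicity (Theorem~\ref{t:main}). The function
$\cC_A$ is autoconjugate if and only if $A$ is affine, and in that case we
compute $\cA_A$ and $\cB_A$ exactly. Two consequences identify what replaces
reflexivity and continuity.
\begin{itemize}
\item For affine $A$, we have $\cB_A=\cC_A$ for every equivalent norm if and
only if $A$ is of type (NI) or $\dom F_A=\gra A$ (Theorem~\ref{t:norm}).
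\item For a linear relation on a reflexive space, $\cA_A=\cB_A$ if and only
if the quadratic form of $A^*$ is bounded, and $\cA_A^{**}=\cB_A$ if and only
if this form is closable (Theorem~\ref{t:disc}). In particular,
$\cA_A^{**}$ need not be autoconjugate (Example~\ref{ex:halfline}).
\end{itemize}

The function $\cC_A$ is also useful when $A$ is not affine. Burachik,
Mart\'inez-Legaz, Rezaie and Th\'era \cite{BMRT} introduced the repeated
averaging of a representer with its conjugate, and obtained an autoconjugate
limit under a qualification condition on the domains involved. We show that
no condition is needed if the iteration starts at $\cC_A$
(Theorem~\ref{t:general}). To our knowledge, this is the first explicit
autoconjugate representer that is valid for all maximal monotone operators on
all Banach spaces.

Section~\ref{s:aux} collects the properties of $\cC_A$ on which the rest
depends, and Section~\ref{s:coin} contains the coincidence theorem.
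Nonreflexive spaces are the subject of Section~\ref{s:nonrefl}, and
discontinuous operators that of Section~\ref{s:disc}. The general
construction is given in Section~\ref{s:general}.

We follow \cite{Za} for convex analysis. In particular, $\iota_S$ is the
indicator function of a set $S$, and $f^*$ and $\dom f$ are the conjugate and
the domain of a function $f$. From now on,
\begin{equation*}
A\colon X\To X^*\quad\text{is maximal monotone.}
\end{equation*}

\section{Auxiliary Results}\label{s:aux}

Conjugation reverses inequalities, and $H^{@@}\leq H$. An autoconjugate
function is therefore determined by a one-sided comparison:
\begin{equation}\label{e:min}
\text{if $H_1\leq H_2$ are both autoconjugate, then $H_1=H_2$.}
\end{equation}
Autoconjugate functions are convex and lower semicontinuous. Expanding
$c(z-w)$ gives
\begin{equation}\label{e:gap}
(H^@-c)(z)=\sup_{w\in Z}\big(-c(z-w)-(H-c)(w)\big).
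\end{equation}
We also have the identity
\begin{equation}\label{e:par}
\thalb c(z+u)+\thalb c(z-u)=c(z)+c(u).
\end{equation}
By \eqref{e:d}, \eqref{e:gap} and \eqref{e:par}, translating $\gra A$
translates each of $d_A$, $\cA_A-c$, $\cB_A-c$, $\cC_A-c$ and $\cC_A^@-c$ by
the same vector. We may thus translate the graph whenever it is convenient.

\begin{proposition}\label{p:sandwich}
We have $F_A\leq\cC_A^@\leq\cC_A$. These three functions have the same
domain.
\end{proposition}
\begin{proof}
Conjugating $\cC_A\leq c+\iota_{\gra A}$ gives $F_A\leq\cC_A^@$. For $z,w$ in
$\dom F_A=\dom\cC_A$, Fact~\ref{f:Fitz} yields
\begin{equation*}
c(z)+[z,w]+c(w)=4c\big(\tfrac{z+w}{2}\big)\leq4F_A\big(\tfrac{z+w}{2}\big)
\leq2F_A(z)+2F_A(w).
\end{equation*}
Hence $[z,w]-\cC_A(w)\leq\cC_A(z)$, and so $\cC_A^@\leq\cC_A$.
\end{proof}

Item~\ref{p:aff:P} below is \cite[Proposition~5.5]{BWY2} when $X$ is
reflexive; see also \cite{VZ}.

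\begin{proposition}\label{p:aff}
Suppose that $A$ is affine. Then:
\begin{enumerate}
\item\label{p:aff:hom} $d_A(a+\lambda(z-a))=\lambda^2d_A(z)$ for all
$z\in Z$, $a\in\gra A$ and $\lambda\neq0$.
\item\label{p:aff:C} $\cC_A$ is autoconjugate.
\item\label{p:aff:P} $F_A^@=c+\iota_{\gra A}$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:aff:hom}: The map $b\mapsto a+\lambda(b-a)$ is a bijection of $\gra A$
onto itself. Apply it in \eqref{e:d}.

For the other two items, let $z\in\dom F_A$, $\kappa\in\{1,2\}$ and
$\lambda\neq0$. In \eqref{e:gap} with $H=c+\kappa d_A$, choose
$w=a+\lambda(z-a)$ and take the supremum over $a\in\gra A$. By
\ref{p:aff:hom},
\begin{equation}\label{e:lower}
(c+\kappa d_A)^@(z)\geq c(z)+\big((1-\lambda)^2-\kappa\lambda^2\big)d_A(z).
\end{equation}

\ref{p:aff:C}: The choice $\kappa=2$, $\lambda=-1$ gives $\cC_A^@\geq\cC_A$
on $\dom F_A$. Now use Proposition~\ref{p:sandwich}.

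\ref{p:aff:P}: We have
$F_A\leq\cC_A^@\leq F_A^@=(c+\iota_{\gra A})^{@@}\leq c+\iota_{\gra A}$. This
proves the formula on $\gra A$ and outside $\dom F_A$. At every other point,
$0<d_A(z)<+\infty$; take $\kappa=1$ and let $\lambda\to-\infty$ in
\eqref{e:lower} to get $F_A^@(z)=+\infty$.
\end{proof}

Item~\ref{p:aff:C} has a converse. Its proof works with approximate
minimizers, since $F_A$ need not attain its infimum.

\begin{proposition}\label{p:conv}
If $\cC_A$ is autoconjugate, then $A$ is affine.
\end{proposition}
\begin{proof}
Write $F=F_A$, $d=d_A$ and $C=\cC_A$. Being autoconjugate, $C$ is convex.

\emph{Claim~1:} $\gra A$ is convex.\\
Let $a_0,a_1\in\gra A$ and $\alpha\in\left]0,1\right[$. After a translation,
we may assume that $\alpha a_0+(1-\alpha)a_1=0$, and we must show that
$0\in\gra A$. Averaging the inequalities $F\geq[\cdot,a_i]-c(a_i)$ gives
\begin{equation}\label{e:beta}
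F\geq-\beta,\quad\text{where}\quad\beta=\alpha c(a_0)+(1-\alpha)c(a_1).
\end{equation}
Fix $\theta\in\left]0,1\right[$ and set
\begin{equation*}
G=C+\theta c=(1+\theta)F+(1-\theta)d.
\end{equation*}
By \eqref{e:beta}, $\mu=\inf G$ is finite. For each
$\lambda\in\left]0,1\right[$, pick $z=z_\lambda$ with
$G(z)\leq\mu+\lambda^2$. Since $F\geq-\beta$ and $d\geq0$, the numbers $F(z)$
and $d(z)$ are bounded independently of $\lambda$. So are $c(z)=F(z)-d(z)$
and $C(z)=F(z)+d(z)$.

Let $v\in\dom C$. The convexity of $C$ and the inequality $c(v)\leq C(v)$
give
\begin{align*}
\mu&\leq G\big((1-\lambda)z+\lambda v\big)\\
&\leq(1-\lambda)C(z)+\lambda C(v)
+\theta\big((1-\lambda)^2c(z)+\lambda(1-\lambda)[z,v]+\lambda^2C(v)\big)\\
&=G(z)-\lambda C(z)-\theta\lambda(2-\lambda)c(z)
+\theta\lambda(1-\lambda)[z,v]+\lambda(1+\theta\lambda)C(v).
\end{align*}
Put $t=\theta(1-\lambda)/(1+\theta\lambda)$. Dividing by $\lambda$, we obtain
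\begin{equation*}
(1+\theta\lambda)\big([-tz,v]-C(v)\big)\leq\lambda-C(z)-\theta(2-\lambda)c(z).
\end{equation*}
Take the supremum over $v$ and use $C^@=C$. Then, as $\lambda\downarrow0$,
\begin{equation*}
C(-tz)\leq-C(z)-2\theta c(z)+o(1).
\end{equation*}
Because $2F=C+c$, $t\to\theta$ and $c\leq F$, it follows that
\begin{equation*}
2F(-tz)\leq-2F(z)+(1-\theta)^2c(z)+o(1)\leq\big((1-\theta)^2-2\big)F(z)+o(1).
\end{equation*}
The origin lies on the segment joining $-tz$ and $z$. By the convexity of $F$
and \eqref{e:beta},
\begin{equation*}
2(1+t)F(0)\leq2F(-tz)+2tF(z)\leq-(1-\theta^2)F(z)+o(1)
\leq(1-\theta^2)\beta+o(1).
\end{equation*}
Hence $F(0)\leq(1-\theta)\beta/2$. Letting $\theta\uparrow1$ gives
$d(0)=F(0)\leq0$, so $0\in\gra A$.

\emph{Claim~2:} $\gra A$ is affine.\\
Given Claim~1, this is \cite[Theorem~4.2]{BWY2}; here is a short argument.
For $a,b,b'\in\gra A$, we have $c(2a-b-b')=4c\big(a-\tfrac{b+b'}2\big)\geq0$.
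By maximality, $2a-b\in\gra A$. A convex set that is symmetric about each of
its points is affine.
\end{proof}

\section{Coincidence}\label{s:coin}

Set $r=c+\thalb\|\cdot\|^2$, which is nonnegative on $Z$, and define
\begin{equation*}
\rho_A\colon Z\to\left[0,+\infty\right[\colon
z\mapsto\inf_{a\in\gra A}r(z-a).
\end{equation*}
The condition $\rho_A\equiv0$ is Simons' \emph{quasidensity} \cite{Si}.

\begin{theorem}[coincidence]\label{t:main}
The functions $\cA_A$, $\cB_A$ and $\cC_A$ are one and the same autoconjugate
function if and only if
\begin{equation}\label{e:three}
\text{$A$ is affine,}\qquad\dom F_A\subseteq\dom A\times X^*,
\qquad\text{and}\qquad\rho_A=0\ \text{on}\ \dom F_A.
\end{equation}
More precisely:
\begin{enumerate}
\item\label{t:main:i} $\cC_A$ is an autoconjugate representer for $A$ if and
only if $A$ is affine.
\item\label{t:main:ii} If $A$ is affine, then
\begin{equation}\label{e:formulas}
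\cA_A=\cC_A+\iota_{\dom A\times X^*}\qquad\text{and}\qquad\cB_A=\cC_A+\rho_A.
\end{equation}
\item\label{t:main:iii} If $A$ is affine, then each of $\cA_A$ and $\cB_A$ is
autoconjugate if and only if it equals $\cC_A$. Moreover, $\cA_A=\cB_A$ if
and only if both equal $\cC_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:main:i}: By Fact~\ref{f:Fitz}, $\cC_A$ is always a representer for
$A$. Combine Proposition~\ref{p:aff}\ref{p:aff:C} with
Proposition~\ref{p:conv}.

\ref{t:main:ii}: Let $z=(x,x^*)$ and $u$ be in $Z$. By
Proposition~\ref{p:aff}\ref{p:aff:P}, $F_A^@(z-u)=+\infty$ unless $a=z-u$
lies in $\gra A$. In that case $F_A^@(z-u)=c(z-u)$ and $z+u=a+2(z-a)$, whence
$d_A(z+u)=4d_A(z)$ by Proposition~\ref{p:aff}\ref{p:aff:hom}. Together with
\eqref{e:par}, this gives
\begin{equation}\label{e:key}
\thalb F_A(z+u)+\thalb F_A^@(z-u)=\cC_A(z)+c(u)+\iota_{\gra A}(z-u).
\end{equation}
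On $\{0\}\times X^*$ the function $c$ vanishes, and this subspace contains
some $u$ with $z-u\in\gra A$ exactly when $x\in\dom A$. Inserting
\eqref{e:key} into \eqref{e:A} thus yields the first formula. Inserting it
into \eqref{e:B} yields the second.

\ref{t:main:iii}: Both functions majorize the autoconjugate function $\cC_A$,
so the first assertion follows from \eqref{e:min}. If $\cA_A=\cB_A$, then
$\dom\cA_A=\dom\cB_A=\dom\cC_A$ because $\rho_A$ is finite. By
\eqref{e:formulas}, $\cA_A=\cC_A$.

The characterization \eqref{e:three} is immediate from \ref{t:main:i} and
\ref{t:main:ii}.
\end{proof}

Autoconjugate representers are not unique, even for the identity on $\RR$
\cite[Theorem~4.2]{BWY1}. For continuous symmetric operators with closed
range, \cite[Theorem~4.4]{BWY1} singles out $\cC_A$ by a symmetry. A
different symmetry does so for all affine operators.

\begin{proposition}
Suppose that $A$ is affine. Then $\cC_A$ is the only autoconjugate function
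$H$ such that $(H-c)(2a-z)=(H-c)(z)$ for all $a\in\gra A$ and $z\in Z$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:aff}, $\cC_A$ has these properties. Conversely, let $H$
have them, and let $z\in\dom H$. Taking $w=2a-z$ in \eqref{e:gap} gives
$2(H-c)(z)\geq-4c(z-a)$ for every $a\in\gra A$. Thus $H\geq\cC_A$, and
\eqref{e:min} applies.
\end{proof}

\section{Observations on Nonreflexive Spaces}\label{s:nonrefl}

We now examine the last condition in \eqref{e:three}. Let
$\widetilde Z=X^{**}\times X^*\supseteq Z$, and extend $c$, $[\cdot,\cdot]$,
$\|\cdot\|$, $r$ and $d_A$ to $\widetilde Z$ by their defining formulas. Then
$[\cdot,\cdot]$ identifies $\widetilde Z$ isometrically with $Z^*$, and
$r\geq0$ on $\widetilde Z$. The operator $A$ is of \emph{type (NI)} if
$d_A\geq0$ on $\widetilde Z$. This is automatic when $X$ is reflexive.

\begin{fact}\label{f:NI}{\rm (See \cite{BBWY}.)}
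A maximal monotone linear relation is of type (NI) if and only if its adjoint
is monotone.
\end{fact}

Type (NI) is known to be equivalent to quasidensity (see \cite{Si,Ya}). We
need the following pointwise form of this equivalence.

\begin{proposition}\label{p:rho}
Suppose that $A$ is affine, and let $z\in Z$. Then
\begin{equation*}
\rho_A(z)=-\min_{v\in\widetilde Z}\big(d_A(v)+r(z-v)\big).
\end{equation*}
In particular, $\rho_A\equiv0$ if $A$ is of type (NI).
\end{proposition}
\begin{proof}
The function $\varphi\colon u\mapsto c(u)+\iota_{\gra A}(z-u)$ is proper and
convex, because $A$ is affine and monotone. For $w\in\widetilde Z$,
\begin{equation*}
\varphi^*(w)=\sup_{a\in\gra A}\big([z-a,w]-c(z-a)\big)=c(w)+d_A(z-w).
\end{equation*}
Since $\thalb\|\cdot\|^2$ is continuous, Fenchel's duality theorem gives
\begin{equation*}
\rho_A(z)=\inf_Z\big(\varphi+\thalb\|\cdot\|^2\big)
=-\min_{\widetilde Z}\big(\varphi^*+\thalb\|\cdot\|^2\big).
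\end{equation*}
Substitute $v=z-w$. If $A$ is of type (NI), the formula shows that
$\rho_A\leq0$.
\end{proof}

Of our three functions, only $\cB_A$ depends on the choice of an equivalent
norm on $X$.

\begin{theorem}\label{t:norm}
Suppose that $A$ is affine. Then $\cB_A=\cC_A$ for every equivalent norm on
$X$ if and only if $A$ is of type (NI) or $\dom F_A=\gra A$.
\end{theorem}
\begin{proof}
``$\Leftarrow$'': Neither condition depends on the norm. Each implies that
$\rho_A=0$ on $\dom F_A$, the first by Proposition~\ref{p:rho} and the second
trivially. Apply \eqref{e:formulas}.

``$\Rightarrow$'': Suppose that both conditions fail. Choose
$v\in\widetilde Z$ with $d_A(v)<0$, and $z_0\in\dom F_A\smallsetminus\gra A$.
By maximality, $c(z_0-a)<0$ for some $a\in\gra A$. For $\lambda>0$, the point
$z=a+\lambda(z_0-a)$ lies in $\dom F_A$ by
Proposition~\ref{p:aff}\ref{p:aff:hom}. Moreover, $c(z-v)$ is a quadratic
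polynomial in $\lambda$ with leading coefficient $c(z_0-a)$. Fix $\lambda$ so
large that $c(z-v)=-\gamma^2$ with $\gamma>0$, and write $z-v=(y^{**},y^*)$.
Consider the equivalent norm
\begin{equation*}
\tn{x}=\max\Big\{\frac{|\scal{x}{y^*}|}{\gamma},\,
\frac{\gamma\|x\|}{\|y^{**}\|}\Big\}.
\end{equation*}
Its dual unit ball is the convex hull of the points $\pm y^*/\gamma$ and the
original dual ball of radius $\gamma/\|y^{**}\|$; indeed, this hull is
weak$^*$ compact and has support function $\tn{\cdot}$. Hence
$\tn{y^*}\leq\gamma$ and $\tn{y^{**}}=\gamma$. For the new norm we therefore
have $r(z-v)\leq0$, and Proposition~\ref{p:rho} gives
$\rho_A(z)\geq-d_A(v)>0$. By \eqref{e:formulas}, $\cB_A(z)>\cC_A(z)$.
\end{proof}

\begin{corollary}\label{c:cont}
Let $A\colon X\to X^*$ be continuous, linear and monotone. Then
$\cA_A=\cC_A$ is an autoconjugate representer for $A$. It equals $\cB_A$ for
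every equivalent norm if and only if $A^*$ is monotone or $q_A\equiv0$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{t:main}, as $\dom A=X$. By
\eqref{e:dcont}, $\dom F_A=\gra A$ means that $\dom q_A^*=\{0\}$. Since $q_A$
is continuous and convex with $q_A(0)=0$, this is equivalent to
$q_A\equiv0$. Apply Theorem~\ref{t:norm} and Fact~\ref{f:NI}.
\end{proof}

Renorming is not always needed to separate $\cA_A$ from $\cB_A$. The next
operator is a rank-one perturbation of Gossez's operator \cite{Go}, and the
estimate follows Simons' treatment of the tail operator \cite{Si}.

\begin{example}
Let $X=\ell_1$ with its usual norm, and let $(Ay)_n=y_n+2\sum_{k>n}y_k$. Set
$z=(0,e)$, where $e=(1,1,\ldots)\in\ell_\infty$. Then
$\cA_A(z)=\cC_A(z)=\thalb$, whereas $\cB_A(z)\geq\tfrac56$.
\end{example}
\begin{proof}
Let $y\in\ell_1$, $s=\sum_ky_k$ and $a=(y,Ay)$. Then $\scal{y}{Ay}=s^2$, so
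the continuous linear operator $A$ is monotone, and $c(z-a)=s^2-s$. Thus
$d_A(z)=\tfrac14$ and $\cC_A(z)=\thalb$. Furthermore, $\|y\|\geq|s|$, and
$\|e-Ay\|\geq1$ because $Ay\in c_0$. Hence
$r(z-a)\geq\tfrac32s^2-s+\thalb\geq\tfrac13$. Now use \eqref{e:formulas}.
\end{proof}

\section{Discontinuous Linear Operators}\label{s:disc}

It remains to interpret the middle condition in \eqref{e:three}. Except in
Corollary~\ref{c:refl}, where $A$ need not be linear, this section assumes
that
\begin{equation*}
\text{$X$ is reflexive and $A$ is a maximal monotone linear relation.}
\end{equation*}
The adjoint $A^*\colon X\To X^*$ is defined by
$(y,y^*)\in\gra A^*\Leftrightarrow(y,-y^*)\in N$, where
\begin{equation*}
N=\menge{b\in Z}{[a,b]=0\ \text{for all}\ a\in\gra A}.
\end{equation*}
Since $\gra A$ is closed, $A^{**}=A$.

\begin{fact}[Br\'ezis--Browder]\label{f:BB}
{\rm (See \cite[Theorem~2]{BrBr}.)}
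For a monotone linear relation $L\colon X\To X^*$ with closed graph, the
following are equivalent: $L$ is maximal monotone; $L^*$ is monotone; $L^*$
is maximal monotone.
\end{fact}

For a monotone linear relation $L$, the number $\thalb\scal{y}{y^*}$ does not
depend on $y^*\in Ly$. We denote it by $q_L(y)$, and we set $q_L=+\infty$
outside $\dom L$. This function is convex \cite[Section~2]{BWY2}. We say that
$q_L$ is \emph{bounded} if $q_L\leq M\|\cdot\|^2$ on $\dom L$ for some
$M\geq0$, and \emph{closable} if $q_L^{**}=q_L$ on $\dom L$.

\begin{proposition}\label{p:adj}
For every $z=(x,x^*)\in Z$,
\begin{equation}\label{e:adj}
d_A(z)=F_{A^*}(-x,x^*)=\sup_{b\in N}\big([z,b]+c(b)\big).
\end{equation}
Consequently, $d_A$ is convex, lower semicontinuous and invariant under
translations by elements of $\gra A$, and $d_A^@=\iota_N-c$.
\end{proposition}
\begin{proof}
The second equality in \eqref{e:adj} is the definition of $F_{A^*}$. Call the
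common value $g(z)$. For $b\in N$, we have
$F_A(z)=F_A(z+b)\geq c(z)+[z,b]+c(b)$, and hence $d_A\geq g$. On the other
hand, $g\geq-c$ by Facts~\ref{f:BB} and~\ref{f:Fitz}. So
$g(z)=g(z-a)\geq-c(z-a)$ for all $a\in\gra A$, which means that $g\geq d_A$.
Finally, \eqref{e:adj} and Proposition~\ref{p:aff}\ref{p:aff:P} give
$d_A^@(y,-y^*)=F_{A^*}^@(y,y^*)=\scal{y}{y^*}+\iota_{\gra A^*}(y,y^*)$.
\end{proof}

\begin{theorem}\label{t:disc}
For every $(x,x^*)\in Z$,
\begin{equation}\label{e:Bform}
\cB_A(x,x^*)=\cC_A(x,x^*)=F_A(x,x^*)+F_{A^*}(-x,x^*).
\end{equation}
Furthermore:
\begin{enumerate}
\item\label{t:disc:i} $\cA_A=\cB_A$ $\Leftrightarrow$ $\cA_A$ is
autoconjugate $\Leftrightarrow$ $q_{A^*}$ is bounded.
\item\label{t:disc:ii} $\cA_A^{**}=\cB_A$ $\Leftrightarrow$ $\cA_A^{**}$ is
autoconjugate $\Leftrightarrow$ $q_{A^*}$ is closable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{p:rho}, $\rho_A\equiv0$. Hence \eqref{e:Bform} follows
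from \eqref{e:formulas} and \eqref{e:adj}. Since
$\cA_A\geq\cA_A^{**}\geq\cC_A$, the first equivalence in each item follows
from \eqref{e:min}. Put $D=\dom F_A$ and
\begin{equation*}
E=\dom A\times X^*=\gra A+(\{0\}\times X^*).
\end{equation*}
By \eqref{e:formulas}, $\cA_A=\cC_A$ if and only if $D\subseteq E$. Three
claims now complete the proof.

\emph{Claim~1:} If $q_{A^*}$ is bounded, then $D\subseteq E$.\\
Let $z=(x,x^*)\in D$, and let $M$ be a bound for $q_{A^*}$. By \eqref{e:adj},
\begin{equation*}
\big(\forall(y,y^*)\in\gra A^*\big)\quad
\scal{y}{x^*}-\scal{x}{y^*}\leq d_A(z)+2M\|y\|^2.
\end{equation*}
The left side is linear in $(y,y^*)$, so its absolute value is at most
$(d_A(z)+2M)\|y\|$. In particular, it depends on $y$ only. By the
Hahn--Banach theorem, it equals $\scal{y}{u^*}$ for some $u^*\in X^*$.
Therefore $(x,x^*-u^*)\in\gra A^{**}=\gra A$, and $z\in E$.

\emph{Claim~2:} If $D\subseteq E$, then $q_{A^*}$ is bounded.\\
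The function $d_A$ is nonnegative, convex and lower semicontinuous, and
$d_A(\lambda z)=\lambda^2d_A(z)$ for $\lambda\neq0$. Hence $D$ is a linear
subspace, $p=\sqrt{d_A}$ is a seminorm on $D$, and $D$ is complete for the
norm $\|\cdot\|+p$. Let $T=\menge{(y,-y^*)\in N}{\|y\|\leq1}$. Each $z\in D$
has the form $a+(0,u^*)$ with $a\in\gra A$, and then $|[z,b]|\leq\|u^*\|$ for
all $b\in T$. The uniform boundedness principle provides $\eta>0$ such that
\begin{equation}\label{e:ubp}
(\forall z\in D)(\forall b\in T)\quad|[z,b]|\leq\eta\big(\|z\|+p(z)\big).
\end{equation}
For $a\in\gra A$, we have
$\thalb\|z-a\|^2=r(z-a)-c(z-a)\leq r(z-a)+d_A(z)$. As $\rho_A\equiv0$, this
gives the known estimate $\inf_{a\in\gra A}\|z-a\|\leq\sqrt2\,p(z)$ (see
\cite{Ya}). Replacing $z$ by $z-a$ changes neither $[z,b]$ nor $p(z)$, so
\eqref{e:ubp} improves to $|[z,b]|\leq3\eta\,p(z)$.

Now let $b=(y,-y^*)\in T$. Since $F_A(b)=F_A(0)=0$, we have $b\in D$ and
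$p(b)^2=-c(b)=2q_{A^*}(y)$. Taking $z=b$ gives $2p(b)^2\leq3\eta\,p(b)$. Thus
$q_{A^*}(y)\leq9\eta^2/8$ for all $y\in\dom A^*$ with $\|y\|\leq1$.

\emph{Claim~3:} $\cA_A^{**}=\cC_A$ if and only if $q_{A^*}$ is closable.\\
Set $k=d_A+\iota_E$. Both $k$ and $\cA_A=c+2k=\cC_A+\iota_E$ are proper and
convex with continuous affine minorants, so their biconjugates are their
lower semicontinuous hulls. Since $c$ is continuous,
$\cA_A^{**}=c+2k^{@@}$. Therefore $\cA_A^{**}=\cC_A$ if and only if
$k^@=d_A^@$. By \eqref{e:adj}, $d_A(a+(0,u^*))=(2q_{A^*})^*(u^*)$ for
$a\in\gra A$ and $u^*\in X^*$. Hence, for $b=(y,-y^*)\in Z$,
\begin{align*}
k^@(b)&=\sup_{a\in\gra A,\;u^*\in X^*}
\big([a,b]+\scal{y}{u^*}-(2q_{A^*})^*(u^*)\big)\\
&=\iota_N(b)+2q_{A^*}^{**}(y).
\end{align*}
Proposition~\ref{p:adj} gives $d_A^@(b)=\iota_N(b)+2q_{A^*}(y)$. Comparing
the two expressions proves the claim.
\end{proof}

In the reflexive setting of Fact~\ref{f:BWY}, the coincidence theorem takes
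the following form.

\begin{corollary}\label{c:refl}
Let $X$ be reflexive and let $A$ be any maximal monotone operator. Then
$\cB_A=\cC_A$ if and only if $A$ is affine. Moreover, $\cA_A=\cB_A=\cC_A$ if
and only if $\gra A$ is a translate of the graph of a linear relation $L$
such that $q_{L^*}$ is bounded.
\end{corollary}
\begin{proof}
If $\cB_A=\cC_A$, then $\cC_A$ is autoconjugate by Fact~\ref{f:AB}, and $A$
is affine by Theorem~\ref{t:main}. For affine $A$, translate the graph and
apply Theorem~\ref{t:disc}.
\end{proof}

The next example shows that the conditions must be placed on the adjoint and
not on the operator itself. It is a continuous analogue of the skew operator
on $\ell_2$ in \cite[Section~3]{BWY3}.

\begin{example}\label{ex:halfline}
Let $X=L^2(0,\infty)$, and let $Sx=x'$ on the domain $H_0^1(0,\infty)$. Then
$S$ and $S^*$ are maximal monotone, and
$\cA_{S^*}=\cB_{S^*}=\cC_{S^*}$ although $\dom S^*$ is not closed. In
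contrast, $\cA_S^{**}$ is not autoconjugate. Explicitly,
$\cA_S^{**}=\cA_S=\iota_{\gra S}$ and
\begin{equation*}
\cB_S(x,x^*)=\begin{cases}
\thalb x(0)^2,&\text{if $x\in H^1(0,\infty)$ and $x^*=x'$;}\\
+\infty,&\text{otherwise.}
\end{cases}
\end{equation*}
\end{example}
\begin{proof}
The operator $S$ is closed, and $S^*x=-x'$ on $H^1(0,\infty)$. Integration by
parts gives $q_S=0$ on $\dom S$ and $q_{S^*}(x)=\tfrac14x(0)^2$ on
$\dom S^*$. By Fact~\ref{f:BB}, both operators are maximal monotone. The form
$q_S$ is bounded. The form $q_{S^*}$ vanishes on the dense subspace $\dom S$,
so $q_{S^*}^{**}\equiv0$ and $q_{S^*}$ is not closable. Apply
Theorem~\ref{t:disc} to $S^*$ and to $S$. The explicit formulas follow from
$F_S=\iota_{\gra S}^@=\iota_{\gra(-S^*)}$ and \eqref{e:formulas}.
\end{proof}

\begin{remark}
Example~\ref{ex:halfline} gives a negative answer to
\cite[Remark~6.6(ii)]{BWY1}. Theorem~\ref{t:disc} also settles
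\cite[Remark~6.6(iii)]{BWY1}. There $A=B^{-1}$, where $B\colon X^*\to X$ is
continuous, linear, symmetric, monotone and injective with dense range
different from $X$, and the question is whether $\dom q_B^*\neq\dom A$ must
hold. It must. Indeed, $A^*=A$. If $q_A$ were bounded, the Cauchy--Schwarz
inequality would make the closed operator $A$ bounded on its dense domain,
forcing $\dom A=X$. Hence $\cA_A\neq\cB_A$, which by
\cite[Theorem~6.4]{BWY1} means that $\dom q_B^*\neq\dom A$.
\end{remark}

\section{Autoconjugate Representers for General Operators}\label{s:general}

We return to an arbitrary maximal monotone operator $A$ on an arbitrary
Banach space. By Proposition~\ref{p:sandwich}, $\cC_A$ majorizes its
conjugate and has the same domain as it, even when $\cC_A$ is not convex.
This is exactly what the averaging iteration of \cite{BMRT} requires.

\begin{theorem}\label{t:general}
Set
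\begin{equation*}
H_0=2F_A-c\qquad\text{and}\qquad H_{n+1}=\thalb\big(H_n+H_n^@\big)
\quad(n\geq0).
\end{equation*}
Then $(H_n)$ decreases pointwise to an autoconjugate representer $\cD_A$ for
$A$. Moreover:
\begin{enumerate}
\item\label{t:gen:i} $F_A\leq\cD_A\leq2F_A-c$; in particular,
$\dom\cD_A=\dom F_A$.
\item\label{t:gen:ii} $0\leq H_n-\cD_A\leq2^{-n}d_A$ on $\dom F_A$, for every
$n\geq0$.
\item\label{t:gen:iii} $\cD_A=\cC_A$ if and only if $A$ is affine.
\end{enumerate}
\end{theorem}
\begin{proof}
We show by induction that
\begin{equation}\label{e:ind}
F_A\leq H_n^@\leq H_n\leq\cC_A,
\qquad\text{and}\qquad
H_n-H_n^@\leq2^{-n}d_A\ \text{ on }\dom F_A.
\end{equation}
For $n=0$, this follows from Proposition~\ref{p:sandwich} and
$\cC_A-F_A=d_A$. Assume \eqref{e:ind} for some $n$. Then $H_{n+1}\leq H_n$,
and so $H_{n+1}^@\geq H_n^@$. The supremum of an average is at most the
average of the suprema, whence
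\begin{equation*}
H_{n+1}^@\leq\thalb\big(H_n^@+H_n^{@@}\big)\leq\thalb\big(H_n^@+H_n\big)
=H_{n+1}.
\end{equation*}
On $\dom F_A$, where all these functions are finite,
\begin{equation*}
H_{n+1}-H_{n+1}^@\leq H_{n+1}-H_n^@=\thalb\big(H_n-H_n^@\big).
\end{equation*}
This completes the induction.

Thus $(H_n)$ decreases and $(H_n^@)$ increases. By \eqref{e:ind}, the two
sequences have the same limit $\cD_A$ on $\dom F_A$, and both are identically
$+\infty$ elsewhere. Hence
\begin{equation*}
\cD_A^@=\big(\inf_nH_n\big)^@=\sup_nH_n^@=\cD_A.
\end{equation*}
Items~\ref{t:gen:i} and~\ref{t:gen:ii} follow from
$H_n^@\leq\cD_A\leq H_n$ and \eqref{e:ind}. By \ref{t:gen:i},
$d_A\leq\cD_A-c\leq2d_A$, so $\cD_A$ is a representer for $A$. Finally,
$\cD_A=\cC_A$ holds exactly when $\cC_A$ is autoconjugate, and
\ref{t:gen:iii} follows from Theorem~\ref{t:main}\ref{t:main:i}.
\end{proof}

\begin{remark}
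We close with the scope of these results.
\begin{enumerate}
\item The starting function matters. For the operator $S$ of
Example~\ref{ex:halfline}, the iteration started at $F_S$ reaches
$\iota_{\gra S}$ in one step and stays there, and $\iota_{\gra S}$ is not
autoconjugate.
\item The factor $2$ in the bound $\cD_A-c\leq2d_A$ is optimal. If $A$ is
affine and $\dom F_A\neq\gra A$, then by \eqref{e:min} no autoconjugate
function lies below $c+\kappa d_A$ for any $\kappa\in\left]0,2\right[$.
\item The representer $\cD_A$ does not depend on the norm, and it respects
the symmetries of monotonicity. Let $T$ be a bijection of $Z$ with
$c(Tz-Tw)=\gamma c(z-w)$ for all $z,w$ and some $\gamma>0$, and let
$\gra B=T(\gra A)$. Then \eqref{e:d}, \eqref{e:gap} and induction give
$(\cD_B-c)\circ T=\gamma(\cD_A-c)$. This covers translations, positive
multiples, and the addition of a continuous antisymmetric operator.
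\item Theorem~\ref{t:main} characterizes the agreement of all three
functions. The equality $\cA_A=\cB_A$ alone does not force $A$ to be affine:
for $A=\partial|\cdot|$ on $\RR$, the function
$F_A(x,x^*)=|x|+\iota_{[-1,1]}(x^*)$ is autoconjugate, so $\cA_A=\cB_A=F_A$.
We do not classify the nonaffine operators with $\cA_A=\cB_A$. Nor do we know
whether, on a nonreflexive space, the three functions can agree without being
autoconjugate.
\end{enumerate}
\end{remark}

\end{document}
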